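# The Penna Ageing Model on the Infinite Lattice: Critical Capacity, Lifespan and Child-Care

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the lattice Penna model of Sousa and Moss de Oliveira, in which each site has carrying capacity $K$ and individuals walk, with probability $p$, to their least occupied neighbour. We prove that on the infinite square lattice, for every $p>0$, a capacity $K\ge C\log(2/p)$ keeps the population alive forever, with survival rates as close as desired to the standard ones. The logarithm has the right order, since the population dies out for $K\le(e-o(1))\log(1/p)$. For small $p$ the same holds under the two child-care strategies that concern movement. We also show that, for an open set of birth probabilities, there is an intermediate regime in which the population survives with a strictly shorter maximum lifespan.

## 1 Introduction

The Penna bit-string model [1] explains ageing by the accumulation of inherited diseases (see [2] for a review). Sousa and Moss de Oliveira [3] placed it on a square lattice, with a Verhulst factor at each site. In their simulations child-care produced many empty sites, and a low walking probability shortened the maximum lifespan. Without child-care, a large capacity restored the standard survival rates. Later lattice studies, such as [4,5], were also numerical. The analytical solutions [6–8] describe infinite well-mixed populations.

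Related results exist for models without age structure. Birkner and Depperschmidt [9] proved survival and convergence for locally regulated branching with a fixed dispersal kernel. Otwinowski and Krug [10] related the halting of Muller's ratchet in space to directed percolation, and Madeira, Ortgiese and Penington [11] proved a law of large numbers for a spatial ratchet. Exponentially small critical migration rates were found by asymptotic methods for metapopulations with global dispersal [12].

Here we address two questions left open by [3]. The first is whether the agreement with the standard model lasts forever, and how large the capacity must be. The second is whether the shorter lifespan persists on an infinite lattice. The main difficulty is the walking rule. It is discontinuous in the occupations, and it need not send anybody to a given neighbour. We know of no earlier rigorous results for this model.

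Section 2 describes the model and its standard limit. Section 3 treats the child-care strategies at small $p$. Section 4 compares the lattice and standard models for all $p$, and Section 5 gives our conclusions.

## 2 The lattice model, child-care and the standard limit

### 2.1 The rules

A genome $g$ is a string of $B$ bits. Its *lifespan* $\ell(g)$ is the position of its $T$-th 1, or $B+1$ if there is no such bit. We take $1\le T\le R<B$, integers $b,M\ge1$, and $0<\beta<1$. Each year has three stages.

1. At a site of $\mathbb Z^2$ holding $j$ individuals, each is killed with probability $\min(j/K,1)$.
2. The survivors age by one year, and die on reaching their lifespan. Each remaining individual of age at least $R$ that did not breed last year has, with probability $\beta$, $b$ offspring of age 0. Each offspring copies the parent's genome, and $M$ independent uniform positions are then set to 1.
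3. With probability $p$, each individual makes one *attempt* to walk, at a uniform instant $s\in[0,1]$. It goes to the currently least occupied neighbour, provided that site is no more occupied than its own. Ties are broken at random.

The order of moves is not specified in [3], and we take it to be random. Stage 3 is well defined because a site then holds at most $(1+b)K$ individuals. Indeed, a chain of $k$ successive attempts, each within distance 2 of the last, ends at a given site with probability at most $(\mathrm{const}\cdot K)^k/k!$.

Initially each site independently holds, with a fixed positive probability, one newborn free of mutations.

Under child-care, children of age at most $C_m\le R-2$ make no attempts. The strategies of [3] are:

- **(a)** a walking mother carries these children;
- **(b)** a mother with such children makes no attempt;
- **(c)** as (a), with an extra risk of death for a child whose mother dies.

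The *type* of an individual consists of its genome, its age, and whether it has just bred. Let $n_x(t)$ be the vector of type counts at $x$ divided by $K$, and let $m_x(t)$ be the same vector after stage 2. All norms and distances are $\ell^1$.

### 2.2 The standard model

Except under (c), the conditional mean of $m_x$ is $F(n_x)$, where
$$F(n)=(1-|n|)_+\,Ln$$
and $L$ is the mean matrix of stage 2. Iterating $F$ gives the standard Penna model for an infinite population. Note that $|F|\le(1+\beta b)/4$.

The mean number of offspring at age $a\ge R$ is
$$f_a=b\beta\,\frac{1-(-\beta)^{a-R+1}}{1+\beta}.$$
A genome with $k$ ones is copied exactly with probability $(k/B)^M$. For lifespan $\ell$ this is at most $q_\ell=((B-\ell+T)/B)^M$. As in [6–8], define $\lambda_\ell$ for $R<\ell\le B+1$ as the positive root of
$$q_\ell\sum_{a=R}^{\ell-1}f_a\lambda_\ell^{-a}=1, \tag{1}$$
with $\lambda_\ell=0$ if $q_\ell=0$. Let $\lambda=\max\lambda_\ell$, and let $\ell^*$ be the smallest maximiser. A genome is *optimal* if it has $T-1$ ones before position $\ell^*$ and only ones from there on.

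We assume throughout that
$$\beta b<3,\qquad \lambda_{R+1}<1<\lambda. \tag{2}$$
Section 4 checks this for the parameters of [3]. Since $q_\ell f_a\le q_{R+1}b\beta<1$, equation (1) gives $\lambda<2$. Put
$$\nu=1-1/\lambda<\tfrac12,\qquad \mathcal S=\{v\ge0:\ Lv=\lambda v,\ |v|=1\}.$$
The points of $\nu\mathcal S$ are fixed by $F$. We call them the *standard stationary states*.

Let $e_i$ be the unit vector of type $i$, and let $r_i=\lim_k|L^ke_i|^{1/k}$. Call $i$ *leading* if $r_i=\lambda$, and write $Z(n)$ for the mass of leading types in $n$. Let $\Gamma$ be the closed cone generated by the nonnegative eigenvectors of $L$ with eigenvalues at least 1.

**Lemma 1.**

(i) We have $r_i\le\lambda$. If $r_i\ge1$, then $L^ke_i=k^{d_i}r_i^k(v_i+o(1))$ for an integer $d_i\ge0$ and an eigenvector $v_i\ge0$ with eigenvalue $r_i$.

(ii) An individual with lifespan at least $\ell^*$ that can still breed is leading.

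(iii) Every $v\in\mathcal S$ vanishes on lifespans above $\ell^*$, and charges all ages $0,\dots,\ell^*-1$ of some optimal genome.

(iv) If $c_k\ge0$ are vectors with $|c_k|=O(k^2)$, every limit point of $L^kc_k$ lies in $\Gamma$.

Part (iv) is a variant of Pullman's description of the core of a nonnegative matrix [13].

*Proof.* Mutations only add ones, so $L$ is block triangular, with one block per genome. The nonzero eigenvalues of block $g$ solve (1) with the copying probability of $g$ in place of $q_\ell$. If $\ell(g)\le R+1$, they have modulus less than 1. Otherwise $f_R,f_{R+1}>0$, so the positive root strictly dominates the others.

The number $r_i$ is the spectral radius of $L$ restricted to the types accessible from $i$. If $r_i\ge1$, it is the only eigenvalue of that modulus of the restriction, and the Jordan form gives (i).

A genome with lifespan at least $\ell^*$ becomes optimal after adding ones, one per generation. This gives (ii).

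Suppose that $v\in\mathcal S$ charges a lifespan above $\ell^*$. Then it charges the newborns of that genome and all types accessible from them. Hence some optimal block receives a positive inflow from other genomes. Its left Perron vector $u$ is positive on newborns, so $u\cdot Lv>\lambda\,u\cdot v$, a contradiction. Also, $L$ has spectral radius $\lambda$ on the support of $v$. That support therefore contains a block with eigenvalue $\lambda$, which must be optimal. This proves (iii).

In (iv), types with $r_i<1$ contribute $o(1)$, and the other contributions converge in direction by (i). ∎

Each $n\in\Gamma$ splits uniquely and linearly into a nonnegative $\lambda$-eigenvector and a nonnegative remainder from the other eigenspaces. Call their masses $G(n)$ and $H(n)$. Fix $\mu\in[1,\lambda)$ at least as large as the other positive eigenvalues. For $N=|n|=G+H\le1$,
$$G(F(n))=\lambda(1-N)G,\qquad H(F(n))\le\mu(1-N)H. \tag{3}$$

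**Lemma 2.**

(i) For each $\eta>0$, $\operatorname{dist}(F^k(n),\nu\mathcal S)\to0$ uniformly on $\{Z(n)\ge\eta,\ |n|\le1-\eta\}$.

(ii) The mass of lifespans above $\ell^*$ in $F^k(n)$ tends to 0, uniformly in $n\ge0$.

(iii) There are $k_0\ge1$, $z>0$ and $h_0<\nu$ such that every $n\ge0$ satisfies $Z(F^{k_0}(n))\ge z$ or $|F^{k_0}(n)|\le h_0$.

*Proof.* The vector $F^k(n)$ is a multiple of $L^kn$.

In (i), its direction approaches $\mathcal S$ uniformly, by Lemma 1(i). Its norm obeys $N_{k+1}=\rho_kN_k(1-N_k)$, with $\rho_k\to\lambda$ uniformly. For each fixed $k$, the values of $N_k$ lie in a compact subset of $(0,1)$. Since $1<\lambda<2$, comparison with logistic maps of parameters close to $\lambda$ gives $N_k\to\nu$ uniformly.

For $k>B$, only leading types contribute lifespans above $\ell^*$ to $L^kn$. So (ii) follows from Lemma 1(i) and (iii).

If (iii) failed, some sequence $F^k(n_k)$ would have a limit point $m$ with $Z(m)=0$ and $|m|\ge\nu$. By diagonal extraction and Lemma 1(iv), $m$ has an infinite backward orbit in $\Gamma$. By Lemma 1(ii), (iii) and by (3), $G=0$ along this orbit. The supremum $S$ of its norms therefore satisfies $S\le\mu/4<\frac12$ and $S\le\mu S(1-S)$. Thus $S\le1-1/\mu<\nu$, a contradiction. ∎

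### 2.3 Tools

**Requests.** Given the past, the random choices made in one year at different sites are independent. These choices are the deaths, the births, the attempts with their instants, and the tie-breaking orders. We generate the choices at $y$ in year $t$ from a uniform variable $\xi_{y,t}$, and these variables are independent.

We can arrange that a prescribed event of conditional probability at least $a$ occurs whenever $\xi_{y,t}\le a$. We call this *requesting* the event with *threshold* $a$. The event may depend on the past, and nested events can be requested together.

**Full breeding.** Take a founder of age less than $R$ whose genome is optimal or free of mutations, and fix a position where an optimal genome (its own, in the first case) has a 1. In *full breeding*, no member of its family dies in stage 1, each breeds whenever allowed, and all mutations hit that position. Stop when the number of members ever present first reaches $2\eta K$.

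That number is then at most $2(1+b)\eta K$. Since $\lambda>1$, each member has at least two offspring in its life, so fewer than half have finished breeding. Hence at least $\eta K$ leading individuals are alive.

**Seeds.** Put $\eta_1=1/(4(1+b))$. Let $t_0$ be the duration of full breeding from an initial newborn, with $\eta=\eta_1$. Up to time $t_0$ we request this demography at every site where it is possible. If $p<1$, we also request that there be no attempts.

If $p=1$, we instead request attempts in prescribed time slots, periodic in space and never shared by two sites within distance 2. The slots make the two colours of the chessboard take turns in sending one individual per site, and ties go to the right. A homogeneous configuration is then simply translated, and a disturbance advances a bounded distance per slot.

All these thresholds can be taken positive, because a site has finitely many states. So for every $r$ there is an event $S_r(x)$ of positive probability with two properties. It depends only on the initial state and the $\xi$'s in a bounded neighbourhood of $x$. On it, all sites within distance $r$ of $x$ are at time $t_0$ in one state $n^\circ$, with
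$$Z(n^\circ)\ge\eta_1,\qquad |n^\circ|\le\tfrac12 .$$

We finish with the usual comparison to oriented percolation [14].

**Lemma 3.** For every $\varepsilon>0$ and $d$ there is $\delta>0$ with the following property. Let the events $O(x,j)$, for $x\in\mathbb Z^2$ and $j\ge0$, have dependence range $d$ and probabilities at least $1-\delta$. Let the events $S(x)$ be independent of them, with finite dependence range and probabilities bounded away from 0.

Put $W_0=\{x:S(x)\}$. Let $W_{j+1}$ consist of the sites within distance 1 of some $x\in W_j$ for which $O(x,j)$ holds. Then $\liminf_jP(0\in W_j)\ge1-\varepsilon$.

*Proof.* By [15], the $O$'s dominate independent events of probability $\theta<1$, with $\theta\to1$ as $\delta\to0$. For these, let $D_j$ be the set of sites at level 0 joined to $(0,j)$ by an open path. It has the law of generation $j$ of oriented percolation from a point, so it is nonempty with probability tending to 1 as $\theta\to1$, uniformly in $j$ [14].

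A generation of size at most $k$ dies out at the next step with probability at least $(1-\theta)^{5k}$. Hence $P(0<|D_j|\le k)\to0$ for every $k$. A sufficiently large set meets $W_0$ with probability as close to 1 as we wish. ∎

## 3 Results for the child-care strategies

We say that the population is *$\varepsilon$-standard* if
$$\liminf_{t\to\infty}P\big(\operatorname{dist}(n_0(t),\nu\mathcal S)\le\varepsilon\big)\ge1-\varepsilon. \tag{4}$$

For small $\varepsilon$, such a population lives forever, and most sites hold about $\nu K$ individuals. By ergodicity, the spatial average of $n_x(t)$ is eventually within $O(\varepsilon)$ of the convex set $\nu\mathcal S$. By Lemma 1(iii), the survival rates (ratios of the numbers at ages $a+1$ and $a$, for $a<\ell^*$) are then within $O(\varepsilon)$ of those of a standard stationary state.

**Theorem 1.** *Assume (2) at $\beta=\beta_0$, and let $\varepsilon>0$. There are $C,p_0,\delta_0>0$ such that the population is $\varepsilon$-standard whenever*
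$$0<p\le p_0,\qquad K\ge C\log(1/p),\qquad |\beta-\beta_0|\le\delta_0 .$$
*This holds without child-care and under (a) or (b). Here $\nu\mathcal S$ is computed at $\beta_0$.*

*Proof.* We also compute $F$ at $\beta_0$. By increasing $C$ we may take $K$ as large as needed. Put $\eta_0=(3-\beta_0b)/8$. Decrease $z$ in Lemma 2(iii) so that $z\le\eta_1$ and $Z\ge z$ on $\nu\mathcal S$.

Call a site *good* if its state is within $\varepsilon$ of $\nu\mathcal S$. Call it *rich* if $Z\ge z/2$ and $|n|\le1-\eta_0$. We may take $\varepsilon$ so small that $h_0+3\varepsilon<\nu$, and that every good site is rich and contains an optimal individual of age $R-1$.

*Step 1: persistence.* A site is *$\zeta$-regular* in a year if $|m_x-F(n_x)|\le\zeta$ and at most $\zeta K$ of its individuals take part in attempts, passengers included. By Hoeffding's inequality this fails with conditional probability at most $e^{-c(\zeta)K}$, where $c(\zeta)>0$. This requires only that $p$ and $|\beta-\beta_0|$ be small and $K$ large.

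If $x$ and its neighbours are $\zeta$-regular, then
$$|n_x(t+1)-F(n_x(t))|\le6\zeta .$$
By Lemma 2 and uniform continuity, we can fix $k_1\ge k_0$ and then $\zeta$ so that, as long as this inequality holds:

- $|n_x|\le1-\eta_0$ after each year;
- a rich site is good at all times from $k_1$ years later on;
- after $k_0$ years the site is rich or has $|n_x|\le h_0+\varepsilon$.

For the second point, apply Lemma 2(i) to durations between $k_1$ and $2k_1$, and iterate. Write $c=c(\zeta)$.

*Step 2: colonisation.* Let $\eta>0$ be small. A *trial* at a rich site $x$ is a sequence of requests at the 13 sites within distance 2 of $x$. We request $\zeta$-regularity throughout, together with the following three phases.

1. Wait $k_1$ years. In the last of them, one optimal individual of age $R-1$ at $x$ attempts to walk, and nobody else does. Such an individual exists by Step 1.
2. At the site where this founder ends up, its family undergoes full breeding with parameter $\eta$ and makes no attempts.
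3. Request $\zeta'$-regularity for $k_2$ years. By Lemma 2(i), we can choose $k_2\ge k_1$ and $\zeta'\le\zeta$, depending on $\eta$, so that the founder's site becomes good.

The founder is too old to be under care and too young to be a mother, so it can walk under every strategy.

Suppose the requests are met. Neighbours that were rich at the start remain good from the end of phase 1. If all neighbours are rich at that moment, all are good at the end of the trial. Otherwise some neighbour has $|n|\le h_0+\varepsilon$. The founder has then moved to a site with $|n|\le h_0+\varepsilon+1/K<\nu-\varepsilon$. That site was not rich at the start, and it is good at the end. So each successful trial gains a rich neighbour, unless all four are rich already.

We now bound the thresholds. The last year of phase 1 costs at most a factor $\frac12(1-p)^{(1+b)K}$ at each site, and a further factor $p$ at $x$.

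In phase 2, a year with $j\le2\eta K$ living members has probability at least $\theta^j-e^{-cK}$. Here $\theta>0$ does not depend on $\eta$, $p$ or $K$, since each member survives stage 1 with probability at least $\eta_0$. For small $\eta$ this is at least $(\theta/2)^j$. The values of $j$ are deterministic and sum to at most $2(B+1)\eta K$. We use these thresholds at all 13 sites. The other years have threshold $\frac12$.

If $p_0\le\eta$, the product of all thresholds is thus at least $pe^{-A_0\eta K}$, with $A_0$ independent of $\eta$. Choose $\eta$ with $A_0\eta\le c/8$ and $4(B+1)\eta\le1$. Then choose $p_0$ and $\delta_0$ small enough for $\zeta'$, and take $C\ge8/c$. The trial has a deterministic length $\Lambda\le K$, and all its $\xi$'s lie below their thresholds with probability at least $e^{-cK/4}$.

*Step 3: blocks.* After time $t_0$, divide time into rounds of length $\Lambda$, and assign them cyclically to the 25 cosets of $5\mathbb Z^2$. In each round, run a trial at every rich site of its coset. These trials use disjoint sets of sites. Request $\zeta$-regularity everywhere, with threshold $1-e^{-cK}$.

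Group the rounds into blocks of $100\lceil e^{cK/2}\rceil$. Let $O(x,j)$ be the event that in block $j$:

- all $\xi$'s within distance 2 of $x$ are at most $1-e^{-cK}$;
- each quarter of the block contains a round assigned to $x$ in which the trial thresholds are met.

These events depend only on the $\xi$'s, and have dependence range 4. Their failure probability is at most
$$1300K\lceil e^{cK/2}\rceil e^{-cK}+4\exp(-e^{cK/4}),$$
which tends to 0.

If $x$ is rich at the start of block $j$ and $O(x,j)$ holds, then $x$ and its neighbours are good at the end. Since $n^\circ$ is rich, Lemma 3 applies with $S(x)=S_0(x)$. Finally, $0$ is good throughout block $j+1$ if $0\in W_j$ and both $O(0,j)$ and $O(0,j+1)$ hold. This gives (4). ∎

So at small $p$ the empty sites seen in [3] under (a) and (b) become rare once $K$ is a large multiple of $\log(1/p)$. A smaller order of capacity does not suffice.

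**Theorem 2.** *Without child-care, and under each of (a), (b) and (c), the density of occupied sites tends to zero exponentially fast if*
$$p\,(1+b)K\,e^{K/e}<1 .$$

*Proof.* Let $\rho_t$ be this density. A site with $j\ge1$ individuals is emptied in stage 1 with probability $\min(j/K,1)^j\ge e^{-K/e}$. A site occupied next year either escaped this or received a walker. By translation invariance, the mean number of arriving moves equals the mean number of leaving moves, which is at most $p(1+b)K\rho_t$. Hence
$$\rho_{t+1}\le\big(1-e^{-K/e}+p(1+b)K\big)\rho_t. \qquad ∎$$

## 4 Comparison with the standard model for all walking probabilities

### a) A logarithmic capacity gives the standard survival rates

**Theorem 3.** *Assume (2), without child-care. For every $\varepsilon>0$ there is $C$ such that the population is $\varepsilon$-standard for all $0<p\le1$ and all $K\ge C\log(2/p)$.*

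By Theorem 1, it suffices to treat $p\ge p_0$ and all sufficiently large $K$. Sites are now strongly coupled. We first study the limit $K\to\infty$.

**The fluid limit.** After time $t_0$ we generate stage 3 in two parts. First we attach the attempts to anonymous places and run the moves. Then we match the individuals of each site to its places by a uniform permutation, generated by a second variable $\xi'_{x,t}$. The law is unchanged, because moves depend only on occupations.

Call $(x,t)$ *$\zeta$-typical* if:

- $|m_x-F(n_x)|\le\zeta$;
- for every $s$, the number of attempts up to instant $s$ is within $\zeta K$ of $pK|m_x|s$;
- the type counts sent to each neighbour are within $\zeta K$ of being proportional to $m_x$.

By the law of large numbers, these conditions can be requested with thresholds tending to 1 as $K\to\infty$, uniformly in the state and in $p$.

Let $K\to\infty$ and $\zeta\to0$ along realisations that are typical on regions exhausting space and a time interval. The cumulative numbers of moves, divided by $K$, are asymptotically Lipschitz in $s$. By the Arzelà–Ascoli theorem a subsequence converges to a *fluid solution*, with some $p\in[p_0,1]$.

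In each year a fluid solution has $m_x=F(n_x(t))$ and nearest-neighbour flows $j_{xy}(s)\ge0$ with $\sum_yj_{xy}\le p|m_x|\le1$. Its *levels* are
$$\sigma_x(s)=|m_x|+\int_0^s\sum_y(j_{yx}-j_{xy}).$$
It has three further properties.

- **(F1)** $n_y(t+1)=\sum_xP_{xy}m_x$, where $P$ is a stochastic nearest-neighbour matrix and $P_{xy}|m_x|=\int_0^1j_{xy}$ for $y\ne x$.
- **(F2)** For almost every $s$, $j_{xy}>0$ only if $\sigma_y$ is the least level among $x$ and its neighbours.
- **(F3)** For almost every $s$, $\sum_yj_{xy}=p|m_x|$ if some neighbour is strictly lower than $x$.

The last two hold because a strict inequality between limiting levels holds, on an interval of $s$, for the approximating realisations. Fluid solutions need not be unique, and the following lemmas cover all of them.

**Lemma 4.** For every $\gamma>0$ there is $r$ with the following property. If $a\in[0,1]$ and $|m_y|\le a$ for all $|y-x|\le r$, then $\sigma_x(s)\le a+\gamma$ for all $s$. Likewise, $|m_y|\ge a$ on this ball implies $\sigma_x(s)\ge a-\gamma$.

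*Proof.* Let $w_y=e^{-\alpha|y-x|}$ with $0<\alpha\le1$. Neighbours satisfy $|w_{y'}-w_y|\le2\alpha w_y$. Put $Q=\sum_yw_y(\sigma_y-a)_+^3$. By (F2) and Hölder's inequality,
$$\frac{dQ}{ds}\le6\alpha\sum_yw_y(\sigma_y-a)_+^2\le6\alpha\Big(\sum_yw_y\Big)^{1/3}Q^{2/3}.$$
Since $\sum w_y=O(\alpha^{-2})$, we get $Q(s)^{1/3}\le Q(0)^{1/3}+O(\alpha^{1/3})$. Take $\alpha$ small and then $r$ large. For the lower bound use $(a-\sigma_y)_+^3$. ∎

Call a fluid solution *entire* if it is defined for all $t\in\mathbb Z$.

**Lemma 5.** In an entire solution, $n_x(t)\in\Gamma$ and $|n_x(t)|\le\nu$.

*Proof.* Iterating (F1) gives $n_x(t)=L^kc_k$, with $0\le c_k\le\sum_{|y-x|\le k}n_y(t-k)$. So Lemma 1(iv) applies.

Let $S=\sup_{x,t}|n_x(t)|$. Lemma 4 and (3) give $S\le\max_{N\le S}\lambda N(1-N)$. Hence $S<\frac12$ and $S\le\lambda S(1-S)$, so $S\le\nu$. ∎

**A Lyapunov functional.** Choose $h<\nu$ so close to $\nu$ that
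$$\nu-h<\varepsilon/2,\qquad \mu\nu/\lambda<h,\qquad \mu(1-h)<1 .$$
For $n\in\Gamma$ with $N=|n|\le\nu$, define
$$E(n)=\max(H,\,h-G)=H+(h-N)_+ .$$
The first form suits births and deaths, and the second suits walking. The function $E$ is Lipschitz and vanishes on $\mathcal S_h=\{av:h\le a\le\nu,\ v\in\mathcal S\}$. Moreover $\operatorname{dist}(n,\mathcal S_h)\le2E(n)$.

**Lemma 6.** There are $\alpha,\kappa>0$ such that
$$\Phi(t)=\sum_xe^{-\alpha|x|}E(n_x(t))$$
tends to 0 as $t\to\infty$, uniformly over entire solutions with $\Phi(0)\le\kappa$.

*Proof. Births and deaths.* Let primes denote values at $F(n)$. By (3), $G'=G+\lambda(\nu-N)G$. Since $\lambda G\le\lambda-1<1$,
$$h-G'=E-(N-h)_+-\lambda(\nu-N)G\le E-\lambda(\nu-h)G .$$
Also
$$H'\le\mu(1-h)H+\mu\nu(h-N)_+ ,$$
and both coefficients are less than 1. So there is $c_1>0$ with
$$E(m_x)\le E(n_x)-c_1D_x,\qquad D_x=\min\big(E(n_x),G(n_x)\big). \tag{5}$$

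*Classification of sites.* Let $\kappa<h/2$. Call $x$ *high* if $E(n_x)\le\kappa$, *low* if $G(n_x)\le\kappa$, and *mixed* otherwise. The classes are disjoint because $E+G\ge h$. In the three cases we have $D_x=E$, $D_x=G$ and $D_x>\kappa$ respectively.

By (3), a high site has $|m_x|\ge\lambda h(1-h)-O(\kappa)$, and a low site has $|m_x|\le\mu\nu/\lambda+\lambda\kappa$. Since $\lambda h(1-h)>h$, we can fix $\kappa$ and $\gamma>0$ so that
$$|m_x|\ge h+2\gamma\ \text{ at high sites},\qquad |m_x|\le h-2\gamma\ \text{ at low sites}.$$
Let $r$ be given by Lemma 4. A *cliff* is a high site with a low neighbour, and $I_x$ is the indicator that $x$ is a cliff.

*Walking.* Put $w_x=e^{-\alpha|x|}$ with $\alpha\le1$. Let $\varphi_x=H(m_x)/|m_x|$, or 0 if $m_x=0$, and let $\chi_x(s)=\mathbf 1\{\sigma_x(s)<h\}$. By (F1) and the linearity of $H$, the quantity
$$E_x(s)=H(m_x)+\int_0^s\sum_y(j_{yx}\varphi_y-j_{xy}\varphi_x)+(h-\sigma_x(s))_+$$
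goes from $E(m_x)$ to $E(n_x(t+1))$. For almost every $s$,
$$\frac{d}{ds}\sum_xw_xE_x=\sum_{x,y}j_{xy}(w_y-w_x)(\varphi_x-\chi_x)-\sum_{x,y}j_{xy}w_y(\chi_y-\chi_x). \tag{6}$$

Every term of the last sum is nonnegative, by (F2). Levels change at speed at most 4. So for $s<\gamma/2$ a cliff is above $h$, while its low neighbour is below $h$. By (F2) and (F3), the cliff then sends a flow of at least $p_0h$ to sites below $h$. The integral of the last sum is therefore at least $c_2\sum w_xI_x$, with $c_2>0$ independent of $\alpha$.

The first sum in (6) is at most $2\alpha\sum_xw_x|m_x|\,|\varphi_x-\chi_x|$. Consider the ball of radius $r$ about $x$.

- If all its sites are high, Lemma 4 gives $\chi_x=0$. Then $|m_x|\,|\varphi_x-\chi_x|=H(m_x)\le2D_x$.
- If all its sites are low, then $\chi_x=1$, and the same expression is $G(m_x)\le2D_x$.
- Otherwise the ball contains a mixed site or a cliff $y$. The expression is at most $1\le D_y/\kappa+I_y$, and $w_x\le e^rw_y$.

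The first sum is thus at most $C_1\alpha\sum w_x(D_x+I_x)$, with $C_1$ independent of $\alpha$. Taking $\alpha$ small and using (5), we obtain $c_3>0$ with
$$\Phi(t+1)\le\Phi(t)-c_3\sum_xw_x(D_x+I_x). \tag{7}$$

*Convergence.* If $\Phi(0)\le\kappa$, then (7) keeps the origin high at all later times. Given $\varepsilon'>0$, choose $r'$ with $\sum_{|x|>r'}w_x\le\varepsilon'/2$, and suppose that $\Phi(t)\ge\varepsilon'$.

If all sites within distance $r'$ of the origin are high, the sum in (7) is at least $\varepsilon'/2$. Otherwise that ball contains a mixed site or a cliff, and the sum is at least $\kappa e^{-\alpha r'}$. So $\Phi$ falls below $\varepsilon'$ within a bounded time, and stays there. ∎

*Proof of Theorem 3.* Call $x$ *secure* if every site within distance $r_1$ of $x$ has its state within $\varepsilon_1$ of $\mathcal S_h$. Take $\varepsilon_1\le\varepsilon/2$ small and $r_1$ large, so that an entire solution with a secure origin has $\Phi\le\kappa$. The state of a secure site is within $\varepsilon$ of $\nu\mathcal S$.

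By Lemma 6 there is $\tau$ such that, from $\tau$ years later on, all sites within distance $r_1+1$ are within $\varepsilon_1/2$ of $\mathcal S_h$. Hence there are $k\ge2\tau$ and $\zeta>0$ such that the random model has the following property for all large $K$.

> If $x$ is secure at time $t$, and all points within distance $k$ of $(x,t)$ in both space and time are $\zeta$-typical, then $x$ and its neighbours are secure throughout $[t+\tau,t+2\tau]$.

Indeed, counterexamples with $k,K\to\infty$ and $\zeta\to0$ would converge, along a subsequence, to an entire solution contradicting the choice of $\tau$.

It remains to produce secure sites. By Lemma 4 and (F1), a fluid solution starting from $n^\circ$ at every site equals $F^t(n^\circ)$ at every site. By Lemma 2(i) and the same compactness argument, there are $k'\ge k$ and $r_2\ge2k$ with the following property, after decreasing $\zeta$. If $S_{r_2}(x)$ holds, and all sites within distance $r_2$ of $x$ are $\zeta$-typical for the next $k'$ years, then $x$ is secure at time $t_1=t_0+k'$.

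Let $S(x)$ be the event that $S_{r_2}(x)$ holds and the thresholds for this typicality are met. Let $O(x,j)$ be the event that the thresholds for typicality are met at all points within distance $k$ of $(x,t_1+j\tau)$ whose time is at least $t_1$.

Points earlier than $t_1$ are needed only when $j<k$. They lie within distance $2k$ of the seed from which the path started, so its event $S$ covers them. By induction, each $x\in W_j$ with $j\ge1$ is secure throughout $[t_1+j\tau,\,t_1+(j+1)\tau]$.

The dependence range of the $O$'s is fixed, and their probabilities tend to 1 as $K\to\infty$. Lemma 3 gives (4). ∎

### b) A shorter lifespan on the infinite lattice

We now write $\ell^*(\beta)$ to show the dependence on the birth probability.

**Theorem 4.** *Assume (2) at $\beta_0$, and suppose that $\ell^*(\beta)$ is discontinuous there. Put $\ell_0=\ell^*(\beta_0)$. There is $C$ such that, for every $A>C$, there is a nonempty open set of $\beta$ with $\ell^*(\beta)>\ell_0$ on which the following holds. If $p$ is small enough and*
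$$C\log(1/p)\le K\le A\log(1/p),$$
*then, without child-care or under (a) or (b):*

- *at all large times, at least half of the sites contain individuals of lifespan $\ell_0$;*
- *the density of sites containing a lifespan above $\ell_0$ tends to zero exponentially fast.*

*Proof.* Near $\beta_0$, every maximiser of $\lambda_\ell$ is also a maximiser at $\beta_0$. So $\ell^*(\beta)\ge\ell_0$ there. The set where $\ell^*(\beta)>\ell_0$ is open for the same reason, and it accumulates at $\beta_0$. The first assertion follows from Theorem 1 and Lemma 1(iii), with a small fixed $\varepsilon$.

Call lifespans above $\ell_0$ *long*. Choose $\eta$ so that $B\eta\log\frac1{1-\beta}\le\frac1{2A}$ near $\beta_0$. By Lemma 2(ii) at $\beta_0$ and continuity, there is $k$ such that $F^k(n)$ has long mass at most $\eta/2$ for all $n$ and all $\beta$ near $\beta_0$.

Thus, for large $K$, an isolated site has at most $\eta K$ long-lived individuals after $k$ years with probability at least $\frac12$, whatever its initial state. None of them breeds again with probability at least $(1-\beta)^{B\eta K}\ge\sqrt p$. So long lifespans disappear from an isolated site within $k'=k+B+1$ years with probability at least $\sqrt p/2$.

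Let $\rho_t$ be the probability that a given site contains a long lifespan. A site evolves as if isolated until it or a neighbour makes an attempt. Within $k'$ years this has conditional probability $O(pK)$.

A site without long lifespans can acquire one in $k'$ years only if some site within distance $k'$, which had one at the start, makes an attempt. This has probability $O(pK)\rho_t$. Hence
$$\rho_{t+k'}\le\big(1-\tfrac12\sqrt p+O(pK)\big)\rho_t .$$
Since $pK\le Ap\log(1/p)=o(\sqrt p)$, the factor is less than 1 for small $p$. ∎

For these $\beta$, increasing $K/\log(1/p)$ takes the model through three regimes. Theorem 2 gives extinction, and Theorem 4 gives survival with a shortened lifespan. Theorem 1, applied at $\beta$ itself, gives the standard lifespan.

### c) The parameters of the original simulations

Take $B=32$, $T=2$, $R=9$ and $b=2$, as in [3], together with $M=1$. Then $q_\ell=(34-\ell)/32$ and $2\beta(1-\beta)\le f_a\le2\beta$.

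For $\frac2{13}\le\beta\le\frac12$ we have $\lambda_{10}<1$ and
$$q_{21}\sum_{a=9}^{20}f_a\ge\tfrac{39}{4}\beta(1-\beta)>1 .$$
So (2) holds, and Theorems 1–3 apply, in particular at the value $\beta=\frac12$ of [3].

Theorem 4 needs a jump of $\ell^*$. The maximisers of $\lambda_\ell$ are those of $q_\ell\sum_{a<\ell}f_a\lambda^{-a}$. This quantity increases from $\ell$ to $\ell+1$ exactly when
$$(33-\ell)f_\ell\lambda^{-\ell}>\sum_{a=9}^{\ell-1}f_a\lambda^{-a}. \tag{8}$$

Let $\beta_1<\frac2{13}$ be the largest $\beta\le\frac12$ with $\lambda=1$. There (8) holds for all $\ell\le20$, because $13(1-\beta_1)>11$. So $\ell^*\ge21$ just above $\beta_1$.

At $\beta=\frac12$ we have $\lambda>1.05$, since $q_{18}\sum_{a=9}^{17}f_a1.05^{-a}\ge\frac94\,1.05^{-13}>1$. Here $f_a=\frac23\big(1-(-\frac12)^{a-8}\big)$, so the right side of (8) is at least $\frac23\sum\lambda^{-a}$. For $\ell\ge20$, its ratio to $f_\ell\lambda^{-\ell}$ is therefore at least
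$$1.001^{-1}\sum_{j=1}^{11}1.05^j>14 .$$
Thus (8) fails for $\ell\ge20$, and $\ell^*\le20$. Hence $\ell^*$ jumps somewhere in $(\beta_1,\frac12]$, where (2) holds.

## 5 Conclusions

We have proved that the lattice Penna model, with its original walking rule, reproduces the standard survival rates at all large times once the capacity per site is large. The required capacity has order $\log(1/p)$ for small $p$, and is bounded when $p$ stays away from zero. For small $p$ this also holds when mothers carry their young or stay with them. Near a jump of the standard lifespan there is an intermediate regime with a permanently shorter lifespan, so this effect of a small capacity persists on an infinite lattice.

Several points remain open. The constants $C$ are not explicit, so the theorems do not locate the capacity $K=34$ used in [3]. Strategies (a) and (b) are covered only for small $p$, and for (c) we prove only extinction. For $T\ge2$ the standard model has a family of stationary states, because the early diseases of an optimal genome can sit anywhere before $\ell^*$. We have not determined which of them the lattice selects.
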